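\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\usepackage[pdfencoding=auto]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\wt}{wt}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\B}{\mathbb B}
\newcommand{\PP}{\mathbb P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\sA}{\mathsf A}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

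\title[Strata of cubic threefolds and IHS fourfolds]{The strata of GIT stable cubic threefolds as moduli spaces of fourfolds of $K3^{[2]}$-type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boissi\`ere--Camere--Sarti and Li Bassi related the four loci of stable cubic threefolds with one singular point, birationally, to moduli spaces of fourfolds of $K3^{[2]}$-type with a non-symplectic automorphism of order three. We treat all stable cubic threefolds. Every equisingular stratum is isomorphic to a moduli space of such fourfolds endowed with an invariant nef class of square six. Forgetting this class is a birational operation on all strata with exactly thirteen exceptions, for which we compute the degree. Moreover, the fourfold and its automorphism determine the cubic, with no genericity assumption, unless the cubic has total $\delta$-invariant five and contains no plane.
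\end{abstract}
\maketitle

\section{Introduction}

A cubic threefold $C\subset\PP^4$ is the branch locus of a cyclic triple cover $Y\to\PP^4$, and $Y$ is a cubic fourfold. Allcock--Carlson--Toledo \cite{ACT} and Looijenga--Swierstra \cite{LS} used the periods of $Y$ to embed the moduli space $\mathcal C_3^s$ of GIT stable cubic threefolds in a ten-dimensional ball quotient. If $C$ is smooth, the Fano variety of lines $F(Y)$ is an irreducible holomorphic symplectic (IHS) fourfold of $K3^{[2]}$-type \cite{BD}, and it inherits a non-symplectic automorphism of order three. Boissi\`ere--Camere--Sarti \cite{BCS} showed that this identifies the moduli space of smooth cubic threefolds with a moduli space of such pairs.

A stable cubic may have several singular points, each of type $A_1$, $A_2$, $A_3$ or $A_4$ \cite{All}; see \cite{Vik} for the possible configurations. The loci whose generic member has a \emph{single} singular point were related birationally to moduli spaces of IHS fourfolds with an automorphism in \cite[Proposition 4.6]{BCS} for $A_1$, and by Li Bassi \cite[Theorem 1.1]{LB} for $A_2$, $A_3$, $A_4$. For the generic members of these four loci, the symplectic resolution of $F(Y)$ and its automorphism are described in \cite{BHS} and \cite{BCL}.

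Our goal is to decide what happens on the whole of $\mathcal C_3^s$. Let $n_i$ be the number of singular points of $C$ of type $A_i$, and put
\[
\mu=n_1+2n_2+3n_3+4n_4,\qquad \delta=n_1+n_2+2n_3+2n_4 .
\]
A \emph{stratum} is a connected component of the reduced locus in $\mathcal C_3^s$ where $(n_1,\dots,n_4)$ is fixed. For every stable $C$ we show that $F(Y)$ has a unique projective symplectic resolution $X_C$. It is of $K3^{[2]}$-type, the covering automorphism lifts to a non-symplectic automorphism $\sigma_C$, and the Pl\"ucker class pulls back to a nef class $\theta_C$ of square six. To a stratum $\Delta$ we attach a moduli space $\cM_\Delta$ of triples $(X,\sigma,\vartheta)$ and a moduli space $\cN_\Delta$ of lattice polarized pairs $(X,\sigma)$, both defined by conditions on cohomology (Definition \ref{def:moduli}). We write $\sA_2,\sD_4,\sE_6,\sE_8$ for the negative definite root lattices.

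\begin{thm}\label{thm:main}
Let $\Delta$ be any stratum of $\mathcal C_3^s$.
\begin{enumerate}[i)]
\item The map $C\mapsto(X_C,\sigma_C,\theta_C)$ is an isomorphism from $\Delta$ onto the $(10-\mu)$-dimensional moduli space $\cM_\Delta$. The invariant lattice $T$ of $\sigma_C$ and the Picard lattice $P$ of the very general $X_C$ are the saturations of sublattices isometric, respectively, to
\[
\la6\ra\oplus\sA_2^{n_1+n_2}\oplus\sE_6^{n_3}\oplus\sE_8^{n_4}
\quad\text{and}\quad
\la6\ra\oplus\sA_2^{n_1}\oplus\sD_4^{n_2}\oplus\sE_6^{n_3}\oplus\sE_8^{n_4}.
\]
\item The map $\Delta\dashrightarrow\cN_\Delta$, $C\mapsto(X_C,\sigma_C)$, is dominant and generically finite. It is birational, except for exactly thirteen strata. These consist of the cubics that contain no plane and have the singularities in the following table, which also gives the degree of the map.
\end{enumerate}
\begin{center}
\begin{tabular}{|c|c|c||c|c|c|}
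\hline
Singularities&$\dim$&degree&Singularities&$\dim$&degree\\ \hline
$5A_1$&$5$&$3159$&$A_1+2A_3$&$3$&$45$\\
$4A_1+A_2$&$4$&$135$&$A_2+2A_3$&$2$&$3$\\
$3A_1+2A_2$&$3$&$15$&$3A_1+A_4$&$3$&$15$\\
$2A_1+3A_2$&$2$&$3$&$2A_1+A_2+A_4$&$2$&$3$\\
$3A_1+A_3$&$4$&$540$&$A_1+A_3+A_4$&$2$&$6$\\
$2A_1+A_2+A_3$&$3$&$36$&$A_2+A_3+A_4$&$1$&$2$\\
$A_1+2A_2+A_3$&$2$&$6$&&&\\ \hline
\end{tabular}
\end{center}
\end{thm}

All the exceptions have $\delta=5$. Away from this value there is a Torelli theorem at every point, which also separates different strata.

\begin{thm}\label{thm:torelli}
Let $C$ and $C'$ be stable cubic threefolds, and suppose that $\delta(C)\neq5$ or that $C$ contains a plane. If $(X_C,\sigma_C)\simeq(X_{C'},\sigma_{C'})$, then $C\simeq C'$.
\end{thm}

For one singular point, $T$ and $P$ are the lattices found in \cite{LB}, and Theorem \ref{thm:torelli} applies to every member of these four strata. Our setting differs from that of \cite{LB} in two ways. We use $X_C$ rather than the Hilbert square of the associated $K3$ surface, and we do not fix a basis of $T$. Both choices affect the degree of the period map, as we explain in Remark \ref{rmk:compare}.

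Sections \ref{sec:ihs} and \ref{sec:cubics} contain the background and the construction of $X_C$. No flopping wall passes through $\theta_C$, so this class selects one birational model and no problem of separatedness arises. In Section \ref{sec:deg} we describe $T$ by a ternary code, and in Section \ref{sec:moduli} we prove Theorem \ref{thm:main}.i). The main work is in the last two sections. In Section \ref{sec:unique} we bound the invariant nef cone by explicit walls, and deduce that it contains no other class of square six and divisibility two. This bound is not available when $\delta=5$ and there is no plane. In that case we find in Section \ref{sec:five} a round subcone of the nef cone, whose symmetries produce the thirteen exceptions.

\section{Irreducible holomorphic symplectic fourfolds}\label{sec:ihs}

In this section we fix the notation and state the Torelli theorem in the form we need.

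The discriminant form of an even lattice $N$ is denoted by $D_N=N^*/N$. We use freely the description of overlattices and their isometries in \cite{Nik}. A \emph{root} is a vector of square $-2$. On negative definite spaces we write $\la x,y\ra=-(x,y)$ and $|x|^2=\la x,x\ra$.

Let $L=U^3\oplus\sE_8^2\oplus\la-2\ra$. Fix $\theta\in L$ of square $6$ and divisibility $2$, and put $\Lambda=\theta^\perp$. Then $D_\Lambda\simeq\Z/3$, and $L\subset\frac13\Z\theta\oplus\Lambda^*$ contains $\Z\theta\oplus\Lambda$ with index three. A primitive vector has divisibility $2$ if and only if it lies in $\theta+2L$, and
\begin{equation}\label{eq:mod4}
(x,y)\equiv2\pmod 4\qquad\text{for all }x,y\in\theta+2L .
\end{equation}

A \emph{wall class} is a root, or a vector of square $-10$ in $\theta+2L$; its orthogonal hyperplane is a \emph{wall}. If $N\subset L$ is a primitive hyperbolic sublattice, the wall classes in $N$ cut $\{x\in N_\R\mid x^2>0\}$, in a locally finite way, into \emph{chambers}. The following statement combines \cite[Theorem 8.1]{Huy}, \cite[Theorem 1.3, Sections 5 and 9]{Mar11}, \cite{HT}, \cite{Mon} and \cite{Bea}.

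\begin{thm}\label{thm:GT}
Let $\omega\in\PP(L_{\mathbb C})$ be a period such that $\omega^\perp\cap L$ is hyperbolic. The chambers of $\omega^\perp\cap L$ are exactly the ample cones of the marked fourfolds of $K3^{[2]}$-type with period $\omega$. A Hodge isometry between the second cohomology groups of two projective fourfolds of $K3^{[2]}$-type which sends an ample class to an ample class is induced by a unique isomorphism.
\end{thm}

We also recall that the class of a prime exceptional divisor is proportional to a root, and that the ample cones of two birational models are never separated by the wall of a root (\cite[Sections 6 and 9]{Mar11}).

An \emph{Eisenstein lattice} is an even lattice $S$ with an isometry $\rho$ such that $\rho^2+\rho+1=0$. We write $U(S)$ and $U(D_S)$ for the groups of isometries commuting with $\rho$. Fix a primitive third root of unity $\zeta$. If $S$ has signature $(2,2k)$, the lines in the $\zeta$-eigenspace of $S_{\mathbb C}$ on which $(\omega,\bar\omega)>0$ form a $k$-dimensional ball $\B_S$. A very general point of $\B_S$ is orthogonal to no non-zero vector of $S$.

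\section{Cubic threefolds}\label{sec:cubics}

In this section we construct $(X_C,\sigma_C,\theta_C)$ from the period of $C$, and then compare it with $F(Y)$.

\subsection{The ball quotient}
For smooth $C$, choose a marking of $F(Y)$ sending the Pl\"ucker class to $\theta$. The covering automorphism which multiplies the symplectic form by $\zeta$ acts by an isometry $\rho\in O(L)$ of order three with $L^\rho=\Z\theta$. Let $\Gamma$ be the group of isometries of $L$ fixing $\theta$ and commuting with $\rho$, so that $U(\Lambda)=\Gamma\times\{\pm1\}$. A \emph{long root} is a vector of square $-6$ in $3\Lambda^*$. Let $\cH_c\subset\B_\Lambda$ be the union of the hyperplanes orthogonal to long roots. As in \cite{BCS,LB}, the \emph{degeneracy lattice} of $\omega\in\B_\Lambda$ is the lattice spanned by the roots of $\Lambda$ orthogonal to $\omega$.

\begin{thm}[{\cite[Theorem 7.1]{ACT}, \cite{LS}; see also \cite[Section 7]{Loo}}]\label{thm:ACT}
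The period map extends to an isomorphism $\mathcal C_3^s\simeq(\B_\Lambda\setminus\cH_c)/\Gamma$. The degeneracy lattice of a period of $C$ is the vanishing lattice $R=\bigoplus_pR_p$ of $Y$. Here $p$ runs over the singular points of $C$, and $R_p=\sA_2,\sD_4,\sE_6,\sE_8$ for $p$ of type $A_1,A_2,A_3,A_4$ respectively.
\end{thm}

The second assertion is the local form of the first. The deformations of $C$ are versal for its singularities, and the cover of the deformation space given by the finite local monodromy group maps locally isomorphically to $\B_\Lambda$. The mirrors of this group correspond to the root hyperplanes through the period.

\subsection{The fourfold attached to a stable cubic}
Let $\omega$ be a period of $C$ and let $W$ be the Weyl group of $R$. By \eqref{eq:mod4}, the only wall classes orthogonal to both $\omega$ and $\theta$ are the roots of $R$. Hence the chambers of $\omega^\perp\cap L$ having $\theta$ in their closure correspond to the Weyl chambers of $R$. Choose a Weyl chamber $\cW\subset R_\R$. We let $X_C$ be the marked fourfold with period $\omega$ on which $\theta+\varepsilon y$ is ample for $y\in\cW$ and small $\varepsilon>0$, and we let $\theta_C$ be the nef class $\theta$. Vectors of $\overline\cW$ are called \emph{dominant}. Simple roots and fundamental weights refer to $\cW$ and the positive form $\la\ ,\ \ra$.

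The coset $W\rho$ contains a unique element $\tau$ preserving $\cW$. Its cube lies in $W$, hence is trivial, and $\tau=\rho$ on $R^\perp$. By Theorem \ref{thm:GT}, $\tau$ is induced by an automorphism $\sigma_C$ of $X_C$ of order three, which multiplies the symplectic form by $\zeta$.

By a theorem of Springer \cite[Theorem 6.2]{Spr}, the $\zeta$-eigenspaces of maximal dimension of the elements of $W\rho$ on $R_{\mathbb C}$ form one $W$-orbit; compare \cite[Appendix A]{LB}. A real isometry of order three without fixed vectors is determined by its $\zeta$-eigenspace, which has the largest possible dimension. Therefore:
\begin{equation}\label{eq:springer}
\text{the elements of $W\rho$ of order three with no fixed vector in $R$ are $W$-conjugate.}
\end{equation}

\begin{lemma}\label{lem:coset}
Let $(R,W,\cW,\tau)$ and $(R',W',\cW',\tau')$ be attached to two periods, and let $g\in O(L)$ satisfy $g\theta=\theta$ and $gR=R'$. Then $W'g$ meets $\Gamma$ if and only if the element of $W'g$ sending $\cW$ to $\cW'$ conjugates $\tau$ to $\tau'$. In particular, the isomorphism class of $(X_C,\sigma_C,\theta_C)$ depends only on $C$, and it determines $C$.
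\end{lemma}
\begin{proof}
Both conditions are equivalent to $g(W\rho)g^{-1}=W'\rho$: the first by \eqref{eq:springer}, the second by the uniqueness of $\tau'$. Weyl groups fix the period, so the last assertion follows from Theorems \ref{thm:GT} and \ref{thm:ACT}.
\end{proof}

\subsection{Relation with the variety of lines}
Symplectic resolutions of $F(Y)$ are known to exist, see \cite{Leh} and \cite[Remark 5.4]{KLSV}. We recall the argument, which is of Matsusaka--Mumford type, because we have to follow the marking and the automorphism.

\begin{prop}\label{prop:fano}
There is a birational morphism $\pi\colon X_C\to F(Y)$ with $\pi^*\mathcal O(1)=\theta_C$. It is the only projective symplectic resolution of $F(Y)$, and $\sigma_C$ lifts the covering automorphism.
\end{prop}
\begin{proof}
We may assume that $C$ is singular. The lines through a singular point of $Y$ form a $(2,3)$-complete intersection in $\PP^4$. It has only rational double points by \cite[Theorem 2.1]{Wal}, whether or not $Y$ contains a plane. The scheme $F(Y)$ is a normal irreducible fourfold, birational to the symmetric square of this $K3$ surface \cite[Section 3]{Leh}. In particular it is not uniruled.

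Take a smoothing $C_t$ of $C$ over a disc, along a very general line. After a finite base change the periods $\omega_t\in\B_\Lambda$ are single-valued, $\omega_0=\omega$, and they lie in no proper rational subspace of $\Lambda_{\mathbb C}$. Let $\mathcal F$ be the family of the $F(Y_t)$, and let $\mathcal X$ be the deformation of $X_C$ with periods $\omega_t$. By base point freeness and vanishing on the central fibre, $\theta$ is relatively semiample on $\mathcal X$ after shrinking the disc. Let $\overline{\mathcal X}$ be its ample model.

For $t\ne0$ no wall passes through $\theta$, so Theorem \ref{thm:GT} gives a unique marked isomorphism $X_t\simeq F(Y_t)$. These isomorphisms form a component of the relative scheme of polarized isomorphisms over the punctured disc, and so they define a bimeromorphic map $\mathcal F\dashrightarrow\mathcal X$. As $\mathcal X$ is smooth and $F(Y)$ is not uniruled, this map does not contract $F(Y)$. Thus the normal spaces $\mathcal F$ and $\overline{\mathcal X}$ are isomorphic in codimension one, compatibly with their relatively ample classes. They are therefore isomorphic, and we obtain $\pi$.

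The ample cone of any projective symplectic resolution is a chamber having $\theta$ in its closure, and no root separates it from the ample cone of $X_C$. So the two cones coincide. This proves uniqueness, and shows that the covering automorphism lifts to an automorphism $f$ of $X_C$ with $f^*\cW=\cW$. By continuity from $t\neq0$, it multiplies the symplectic form by $\zeta$.

By \cite{Mar10}, the map $\Def(X_C)\to\Def(F(Y))$ is a Galois cover, whose group acts on periods as the group generated by the reflections in the exceptional divisors. This is a subgroup of $W$. The covering automorphism acts on $\mathcal F$ over the disc, so there is $g\in W$ such that $g^{-1}f^*$ fixes all the lines $\omega_t$. The eigenvalue is constant, hence equal to $\zeta$. Then $g^{-1}f^*-\rho$ kills $\theta$ and all the $\omega_t$, so it is zero. Thus $f^*\in W\rho$, and $f^*=\tau$.
\end{proof}

\section{Degeneracy lattices}\label{sec:deg}

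In this section we describe how $R$ is embedded in $L$. Let $P$ be the saturation of $\Z\theta\oplus R$, and put $S=P^\perp$ and $T=L^\tau$. Then $S$ is an Eisenstein lattice of signature $(2,20-2\mu)$, and $T\subset P$. The class $\theta/2$ generates $D_L$, so there is an equivariant decomposition
\begin{equation}\label{eq:DP}
D_P\simeq(\Z/2)\tfrac\theta2\oplus D_S(-1).
\end{equation}

Put $\delta_p=1$ for $p$ of type $A_1$ or $A_2$, and $\delta_p=2$ otherwise. In $R_p$ we select $\delta_p$ roots: the highest root and, if $\delta_p=2$, the highest root of the root system orthogonal to it. This gives mutually orthogonal positive roots $r_1,\dots,r_\delta$. The sum $u_p$ of those lying in $R_p$ is dominant.

Let $I$ be the set of singular points of type $A_1$ or $A_3$. For $p\in I$, the two minuscule weights $\varpi_p^\pm$ represent the classes $\pm1$ of $D_{R_p}\simeq\F_3$. They satisfy
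\begin{equation}\label{eq:minuscule}
|\varpi_p^\pm|^2=\tfrac23\delta_p,\qquad \varpi_p^++\varpi_p^-=u_p,\qquad \la y,\varpi_p^\pm\ra\ge\tfrac13\la y,u_p\ra\ \text{ for dominant }y ;
\end{equation}
see Appendix \ref{app:roots}.

\subsection{The glue code}
The $3$-primary part of $P/(\Z\theta\oplus R)$ is a linear code $\cG\subset\F_3\oplus\F_3^I$. Explicitly, a word $c=(c_0,(c_p))$ with entries $0,\pm1$ belongs to $\cG$ when
\[
\tfrac{c_0}3\theta+x_c\in L,\qquad\text{where }x_c=\sum_{c_p=1}\varpi_p^++\sum_{c_p=-1}\varpi_p^- .
\]
We put $d=\dim\cG$. The \emph{size} of a subset of $I$ is the sum of its $\delta_p$. Supports are always taken inside $I$, and the \emph{weight} $\wt(c)$ is the size of the support of $c$. Thus $|x_c|^2=\frac23\wt(c)$.

\begin{lemma}\label{lem:code}
\begin{enumerate}[i)]
\item $T$ is the overlattice of $\la6\ra\oplus\sA_2^{n_1+n_2}\oplus\sE_6^{n_3}\oplus\sE_8^{n_4}$ of index $3^d$ defined by $\cG$.
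\item A non-zero word of $\cG$ has weight $6$ or $9$ if $c_0=0$, and weight $4$, $7$ or $10$ if $c_0\ne0$.
\item We have $d\le5$ and $\delta\le5+d$.
\end{enumerate}
\end{lemma}
\begin{proof}
i) A root $r$ is not orthogonal to $\rho r$, so $\rho$ and $\tau$ preserve each $R_p$. There $\tau$ is a diagram automorphism of order dividing three, so it is trivial unless $R_p=\sD_4$. On $D_{\sD_4}$ we have $\tau^2+\tau+1=0$. Hence $\tau$ acts on $\sD_4$ by triality, with invariant lattice $\sA_2$, and it has no non-zero invariant in the $2$-primary part of $P/(\Z\theta\oplus R)$. The vectors $\frac{c_0}3\theta+x_c$ are invariant, and i) follows.

ii) Since $L$ is even, $\wt(c)\equiv c_0^2\pmod3$; moreover $\wt(c)\le\mu\le10$. If $\wt(c)=3$, then $x_c$ is a root of $\Lambda$ orthogonal to $\omega$ and not in $R$. If $\wt(c)=1$, then $3x_c$ is a long root orthogonal to $\omega$. Both are impossible.

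iii) By \eqref{eq:DP} the $3$-primary part of $D_S$ is $\cG^\perp/\cG$, on which $\rho$ acts trivially. It is thus a quotient of $S^*/(1-\rho)S^*$, and
$0\le1+n_1+n_3-2d\le11-\mu$. We conclude because $n_1+n_3\le10$ and $\mu+n_1+n_3=2\delta$.
\end{proof}

\subsection{Planes}
A word of weight four with $c_0=-1$ will be called a \emph{plane word}. The link between planes and imprimitivity of the root lattice was observed, for cubics with only $A_3$ singularities, in \cite{Loo}.

\begin{prop}\label{prop:plane}
If $C$ contains a plane, then $d>0$. If $\cG$ contains a plane word, then $C$ contains a plane. In particular, if $\delta=5$, then $d=0$ if and only if $C$ contains no plane.
\end{prop}
\begin{proof}
A general pencil of lines in a plane of $C$ is an invariant curve of degree one meeting the smooth locus of $F(Y)$. Its strict transform has a class $\ell\in L^*$ with $2\ell\in T$ and $(2\ell,\theta)=2$. This gives a word with $c_0\ne0$.

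Let $c$ be a plane word. Then $\kappa=\frac13\theta+2x_c$ lies in $\theta+2T$, with $\kappa^2=-10$ and $(\kappa,\theta)=2$. The hyperbolic distance from $\theta$ to a wall $\nu^\perp$ increases with $(\nu,\theta)^2/|\nu^2|$, and $\kappa$ gives the least possible positive value $2/5$. So every other wall meeting the perpendicular segment from $\theta$ to $\kappa^\perp$ contains $\theta$. The foot of this segment is $\theta+\kappa/5$, and the other walls through it are orthogonal to $\kappa^\perp$. As $x_c$ is dominant, $\kappa^\perp$ supports a facet of the nef cone.

By \cite[Theorem 22 and its proof]{HT} and \cite{WW}, the contraction of this facet is small, and its exceptional locus is a disjoint union of planes. Their lines have class $\kappa/2$, and each plane has class $\frac1{24}(c_2+3\,\kappa\cup\kappa)$, of self-intersection $3$. So there is just one plane, and it is $\sigma_C$-invariant. Since $(\theta,\kappa/2)=1$, its image is a linear plane in the Grassmannian. As $Y$ contains no $\PP^3$, this image is the set of lines in an invariant plane $\Pi\subset Y$. An invariant plane of $\PP^5$ either lies in the fixed hyperplane or contains the isolated fixed point, which is not on $Y$. Hence $\Pi\subset C$.

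If $\delta=5$, every non-zero word is a plane word up to sign, by Lemma \ref{lem:code}.
\end{proof}

\section{Moduli spaces for the strata}\label{sec:moduli}

In this section we define $\cM_\Delta$ and $\cN_\Delta$ and prove Theorem \ref{thm:main}.i). Fix a cubic in $\Delta$, with data $R,\cW,\tau,P,S$. Let $K$ be the chamber of $P$ containing $\theta+\varepsilon y$ for $y\in\cW$ and small $\varepsilon>0$. Put
\[
\Gamma_K=\{g\in O(L)\mid g\tau=\tau g,\ gK=K\},\qquad \Gamma_\theta=\{g\in\Gamma_K\mid g\theta=\theta\}.
\]

\begin{dfn}\label{def:moduli}
Let $X$ be a fourfold of $K3^{[2]}$-type with an automorphism $\sigma$. A marking is \emph{adapted} if it sends $\sigma^*$ to $\tau$ and the period of $X$ into $\B_S$.
\begin{enumerate}[i)]
\item $\cM_\Delta$ parametrizes the isomorphism classes of triples $(X,\sigma,\vartheta)$ admitting an adapted marking in which $\vartheta=\theta$, the roots of $\Pic(X)\cap\vartheta^\perp$ are those of $R$, and $\theta+\varepsilon y$ is ample for $y\in\cW$ and small $\varepsilon>0$.
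\item $\cN_\Delta$ parametrizes the isomorphism classes of pairs $(X,\sigma)$ with a sublattice $P_X\subset\Pic(X)$, admitting an adapted marking in which $P_X=P$ and the ample cone meets $P_\R$ in $K$.
\end{enumerate}
\end{dfn}

The last condition is the $K$-generality of \cite[Definition 3.10]{Cam}. The markings are not part of the data. If $n_2=0$, then $P_X$ is the invariant lattice of $\sigma$; in all cases it is $\Pic(X)$ for the very general member.

Let $\cH_\theta\subset\B_S$ be the union of the hyperplanes orthogonal to the roots in $\Lambda\setminus R$. Let $\cH_K\subset\B_S$ be the union of those orthogonal to wall classes of $L$ whose wall meets $K$. Both arrangements are locally finite, being defined by vectors of $S^*$ with square in $[-10,0)$. By Theorem \ref{thm:GT}, the period map identifies
\[
\cM_\Delta=(\B_S\setminus\cH_\theta)/\Gamma_\theta,\qquad \cN_\Delta=(\B_S\setminus\cH_K)/\Gamma_K .
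\]
Indeed, over a period outside the arrangement the conditions single out one chamber, and this chamber is preserved by $\tau$. Both groups contain the kernel of $U(S)\to U(D_S)$, extended by the identity on $P$. So both spaces are normal irreducible quasi-projective varieties of dimension $10-\mu$. Families which locally admit the above markings have holomorphic classifying maps to them.

\begin{proof}[Proof of Theorem \ref{thm:main}.i)]
The set $\B^\circ=\B_S\setminus\cH_\theta$ consists of the points of $\B_\Lambda$ with degeneracy lattice $R$. It does not meet $\cH_c$. Indeed, if a long root $\ell$ is orthogonal to a point of $\B^\circ$, then so is the root $(\ell-\rho\ell)/3$. Hence $\ell\in R_\Q$, and $\ell$ is orthogonal to the period of the cubic we started from, a contradiction.

The periods of the stable cubics with the given singularities form a locally finite disjoint union of connected sets of this kind, each closed in the union. By Theorem \ref{thm:ACT}, $\Delta$ is the image of $\B^\circ$. An element of $\Gamma$ which sends a point of $\B^\circ$ into $\B^\circ$ lies in the stabilizer $\Gamma_R$ of $R$. Hence $\Delta\simeq\B^\circ/\Gamma_R$. By Lemma \ref{lem:coset}, $\Gamma_R$ and $\Gamma_\theta$ have the same image in $U(S)$, so $\Delta\simeq\cM_\Delta$. The very general point of $\B_S$ has Picard lattice $P$, and $T$ was computed in Lemma \ref{lem:code}.
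\end{proof}

The map $\Delta\dashrightarrow\cN_\Delta$ is thus a restriction of the finite surjective map $\B_S/\Gamma_\theta\to\B_S/\Gamma_K$. We compute its degree on discriminant groups, as is done for $K3$ surfaces in \cite{MOT}. Let $H_\theta\subset H_K\subset U(D_S)$ be generated by $-1$ and the images of $\Gamma_\theta$ and $\Gamma_K$.

\begin{lemma}\label{lem:degree}
Suppose that $\dim\Delta>0$. Then $\Delta\dashrightarrow\cN_\Delta$ has degree $[H_K:H_\theta]$. If moreover $d=0$, every isometry of $P$ commuting with $\tau$ extends to an isometry of $L$ commuting with $\tau$.
\end{lemma}
\begin{proof}
The groups $\pm\Gamma_\theta|_S$ and $\pm\Gamma_K|_S$ are the preimages of $H_\theta$ and $H_K$ in $U(S)$. They contain the kernel $\{\pm\tau^i\}$ of the action on $\B_S$, which gives the degree. An isometry of $P$ commuting with $\tau$ preserves \eqref{eq:DP}, since $\theta/2$ is the only invariant element of order two. If $d=0$, its action on $D_S$ lifts to $U(S)$ by Lemma \ref{lem:eis}, and the two isometries glue.
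\end{proof}

\begin{rmk}\label{rmk:compare}
For a single $A_1$ or a single $A_3$, the group $H_\theta$ has order four. If one divides only by isometries acting trivially on $T$, as in \cite[Section 2.1]{LB}, it is replaced by $\{\pm1\}$. The period map then exhibits the resulting space generically as a double cover of $\Delta$. This is why we do not fix a basis of $T$.

For a single $A_3$ the birational model matters as well. Here $U(D_S)$ has order eight, so $\Delta\to\B_S/U(S)$ has degree two by Lemma \ref{lem:eis}. The very general associated $K3$ surface has Picard lattice $U\oplus\sA_2^2$ \cite[Section 6.1]{LB}, so it is determined by its transcendental Hodge structure. Thus two different cubics give the same Hilbert square, whereas $(X_C,\sigma_C)$ distinguishes them by Theorem \ref{thm:torelli}.
\end{rmk}

\section{Recovering the Pl\"ucker class}\label{sec:unique}

In this section we prove Theorem \ref{thm:torelli}. We use the following wall classes, where $c\in\cG$:
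\begin{equation}\label{eq:walls}
\begin{gathered}
\theta+2r_i,\qquad\theta+2r_i+2r_j\quad(i\ne j),\\
\theta+2x_c\quad(\wt(c)=6),\qquad\tfrac13\theta+2x_c\quad(c\text{ a plane word}).
\end{gathered}
\end{equation}
They lie in $\theta+2L$, their square is $-2$ or $-10$, and their product with $\theta$ is $2$ or $6$.

\begin{prop}\label{prop:bound}
Suppose that $(\delta,d)\ne(5,0)$. Let $y\in R_\R$ be dominant and $\tau$-invariant. If $(\theta+y,\kappa)\ge0$ for all the classes $\kappa$ in \eqref{eq:walls}, then $(\theta+y)^2\ge0$.
\end{prop}
\begin{proof}
Put $h_j=\la y,r_j\ra\ge0$. For a set $J$ of singular points put $h(J)=\sum_{p\in J}\la y,u_p\ra$, the sum of the $h_j$ belonging to $J$. The hypotheses read
\[
h_i\le3,\qquad h_i+h_j\le3,\qquad\la y,x_c\ra\le3\ \text{ if }\wt(c)=6,\qquad\la y,x_c\ra\le1\ \text{ for plane words}.
\]
By \eqref{eq:minuscule}, $h(J)\le3$ if $J$ is the support of a plane word. Using both $c$ and $-c$, we get $h(J)\le6$ if $J$ is the support of a word of weight six. We claim that
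\begin{equation}\label{eq:claim}
\sum_{j=1}^\delta\min\left(h_j,\tfrac32\right)\le6 .
\end{equation}
This implies $\sum h_j^2\le9$. That is clear if all $h_j\le\frac32$. If, say, $h_1>\frac32$, then the other $h_j$ are at most $3-h_1$ and have sum at most $\frac92$. So $\sum h_j^2\le h_1^2+\frac92(3-h_1)$, which is at most $9$ for $\frac32\le h_1\le3$. Lemma \ref{lem:norm} then gives $|y|^2\le\frac23\sum h_j^2\le6$, as required.

To prove \eqref{eq:claim} we use Lemma \ref{lem:code} and the following count: a non-constant coordinate on an affine space over $\F_3$ is non-zero at two thirds of the points. In particular, a two-dimensional subcode on which $c_0=0$ has support of size at least eight, and if equality holds all its non-zero words have weight six.

\emph{Case $d=0$.} Then $\delta\le4$ and there is nothing to prove.

\emph{Case $d=1$.} Then $\delta\le6$. Either there is a word of weight six, or there is a plane word and at most two $h_j$ lie outside its support. In both cases $\sum h_j\le6$.

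\emph{Case $d=2$.} Then $\delta\le7$. So the words with $c_0=0$ form a line, spanned by a word whose support $J$ has size six, and at most one $h_j$ lies outside $J$. The three words with $c_0=-1$ have total weight $12$ or $15$. If it is $12$, they are plane words covering $J$ twice, so $h(J)\le\frac92$ and \eqref{eq:claim} follows. If it is $15$, the support of $\cG$ has size seven and two of the three words are plane words. These two span $\cG$, so their supports cover that of $\cG$, and $\sum h_j\le6$.

\emph{Case $d\ge3$.} It suffices to apply the following statement to $\cG$: \emph{if a subcode of dimension $k\in\{3,4,5\}$ has support $J$ of size at most $5+k$, then the size is exactly $5+k$ and $h(J)\le5$.} In its proof all words belong to the subcode.

Let $k=3$. The coordinate $c_0$ is not identically zero, since otherwise an equation $c_p=0$ would give a two-dimensional subcode with too small a support. The subcode $\{c_0=0\}$ therefore has dimension two, its support is $J$ and has size eight, and its non-zero words have weight six. The nine words with $c_0=-1$ have total weight $48$, so exactly five of them are plane words. Fix $p\in J$ and a sign $\epsilon$. The three words with $c_0=-1$ and $c_p=\epsilon$ have total weight at most $2\cdot6+3\cdot2<21$, so one of them is a plane word. Thus both $\varpi_p^+$ and $\varpi_p^-$ occur in the sum of the five vectors $x_c$. Adding the five inequalities gives $h(J)\le5$.

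Let $k>3$. Induction, applied to the subcodes $\{c_p=0\}$, shows that $\delta_p=1$ for all $p\in J$ and that $J$ has $5+k$ elements. If $k=4$, the previous paragraph shows that $\{c_0=c_p=0\}$ has dimension two and support $J\setminus\{p\}$. The nine words with $c_0=-1$ and $c_p=\epsilon$ then have total weight $9+8\cdot6=57$, so exactly two of them are plane words. Hence there are nine plane words in all, and adding their inequalities gives $2h(J)\le9$. If $k=5$, we obtain $h(J\setminus\{p\})\le\frac92$ for each of the ten points $p$, so $h(J)\le5$.
\end{proof}

\begin{thm}\label{thm:unique}
If $(\delta,d)\ne(5,0)$, then $\theta_C$ is the only $\sigma_C$-invariant nef class on $X_C$ of square $6$ and divisibility $2$. In this case $\Gamma_K=\Gamma_\theta$, and $\Delta\dashrightarrow\cN_\Delta$ is birational.
\end{thm}
\begin{proof}
Let $\theta'=t\theta+y'$ be such a class, with $y'\in R_\R$. Then $t\ge1$, and $y'$ is dominant and invariant. Each $\kappa$ in \eqref{eq:walls} is positive on $\theta$, hence on the ample cone. So $(\kappa,\theta')\ge0$, and \eqref{eq:mod4} improves this to $(\kappa,\theta')\ge2$. It follows that $(\kappa,\theta'-\frac13\theta)\ge0$. Proposition \ref{prop:bound}, applied to $y=y'/(t-\frac13)$, yields
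\[
0\le\left(\theta'-\tfrac13\theta\right)^2=\tfrac23\bigl(10-(\theta,\theta')\bigr).
\]
By \eqref{eq:mod4}, $(\theta,\theta')$ is $6$ or $10$. If it were $10$, then $r=\frac12(\theta'-\theta)$ would be a root in $\Pic(X_C)$ with $(r,\theta)=2$ and $(r,\theta')=-2$, and its wall would separate two nef classes. So $(\theta,\theta')=6$ and $\theta'=\theta$.

For $g\in\Gamma_K$ the class $g\theta$ is invariant and nef on the very general $X_C$, whose ample cone is $K$. Hence $g\theta=\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torelli}]
By Proposition \ref{prop:plane}, $C$ has $(\delta,d)\ne(5,0)$. So an isomorphism of pairs matches $\theta_{C'}$ with $\theta_C$, and Lemma \ref{lem:coset} applies.
\end{proof}

\section{The exceptional strata}\label{sec:five}

In this section we assume that $\delta=5$ and $d=0$, and we complete the proof of Theorem \ref{thm:main}.

The rank of $S$ over $\Z[\zeta]$ is now $s=11-\mu=1+n_1+n_3$. Write $D_S=V_3\oplus V_2$ for the primary decomposition. Up to a scalar, $V_3$ is $\F_3\oplus\F_3^I$ with the quadratic form
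\[
Q(c)=2c_0^2+\sum_{p\in I}\delta_pc_p^2 ,
\]
and $V_2$ is a hermitian space over $\F_4$ of dimension at most $s$. The group $P/(\Z\theta\oplus R)$ is an $\F_4$-subspace of $D_{\sD_4}^{n_2}=\F_4^{n_2}$. Its vectors have an even number of non-zero entries, since $L$ is even. This number is not two, since that would give a new root. In particular,
\begin{equation}\label{eq:n2}
\text{if }n_2\le3,\text{ then }P=\Z\theta\oplus R\text{ and }n_2\le s .
\end{equation}

\subsection{A round subcone of the nef cone}
Here we suppose that $P=\Z\theta\oplus R$. Put $u=r_1+\dots+r_5$ and
\[
w=4\theta+3u,\qquad\xi=5\theta+4u,\qquad v_p=3(\varpi_p^+-\varpi_p^-)\quad(p\in I).
\]
These vectors of $T$ are mutually orthogonal, with $w^2=6$, $\xi^2=-10$ and $v_p^2=-6\delta_p$. Moreover $\theta=4w-3\xi$ and $\xi\in\theta+2P$. Let $M$ be the hyperbolic lattice of rank $s$ spanned by $w$ and the $v_p$, and let $M^+$ be the component of its positive cone containing $w$. We have $(M,P)\subset3\Z$, and $\frac13M/M\to V_3$ is bijective. The orthogonal projection $x\mapsto x_M$ sends $P$ into $\frac14M$.

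\begin{lemma}\label{lem:face}
The cone $M^+$ is contained in $\overline K$. Every isometry of $P$ which preserves $M^+$ and is the identity on $M^\perp$ commutes with $\tau$ and preserves $K$.
\end{lemma}
\begin{proof}
\emph{Step 1: $w\in\overline K$.} As $u$ is dominant, we only have to exclude wall classes $\nu\in P$ with $(\nu,\theta)=6k$ and $(\nu,w)=-3b$, where $k,b$ are positive integers. For such a class $(\nu,\xi)=-4b-2k$. Projecting to the plane spanned by $w$ and $\xi$, whose complement is negative definite, we get
\[
\nu^2\le-\tfrac1{10}(b^2+16bk+4k^2)<-2 .
\]
So $\nu^2=-10$ and $\nu\in\theta+2P$. Then $k$ is odd and $b$ is even, and the inequality forces $k=1$. Thus $\nu=\theta+2x$ with $x\in R$ and $|x|^2=4$. Either $x$ lies in one $R_p$, or it is a sum of two roots. Since $|u_p|\le2$, a root has product at most $2$ with $u$, and in both cases $\la x,u\ra\le4$. This gives $(\nu,w)=24-6\la x,u\ra\ge0$, a contradiction.

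\emph{Step 2: every wall class $\nu\in P$ has $\nu_M^2\ge0$.} Let $x=k\theta+\sum x_p\in P$. Put $e_p=\la x_p,u_p\ra$, $b_0=\frac13(x,w)$ and $b_p=\frac13(x,v_p)$. Then $b_0\equiv\sum e_p$ and $b_p\equiv e_p$ modulo $2$, and
\[
x_M^2=\tfrac32b_0^2-\sum_{p\in I}\tfrac3{2\delta_p}b_p^2\ \equiv\ \gamma:=\sum_{e_p\text{ odd}}\gamma_p\pmod{3\Z},
\]
where $\gamma_p=0,\frac32,\frac34,\frac32$ for $p$ of type $A_1,A_2,A_3,A_4$. Let $x_p'$ be the component of $x_p$ orthogonal to $u_p$ and, if $p\in I$, to $v_p$. Then
\[
|x_p'|^2=|x_p|^2-\tfrac1{2\delta_p}e_p^2-\tfrac3{2\delta_p}b_p^2,
\]
with the last term omitted for $p\notin I$. If $e_p$ is odd, this is congruent modulo $2\Z$ to $0,\frac32,1,\frac74$ in the four cases, so $|x'_p|^2\ge\gamma_p$.

Suppose that $x_M^2<0$. Then $x_M^2-\gamma$ is a negative multiple of $3$, so $x_M^2-\sum|x_p'|^2\le-3$. The $x_p'$ are orthogonal to $M$ and to $\xi$. Hence $x^2\le-3$ and $(\xi+2x)^2\le-12$. The first inequality proves the claim for roots. The second proves it for the other wall classes, which have the form $\nu=\xi+2x$ with $\nu_M=2x_M$.

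\emph{Step 3.} By Step 2, a wall of $P$ either contains $M^+$ or misses it. With Step 1 this gives $M^+\subset\overline K$. Let $g$ be as in the statement. It commutes with $\tau$ because $M\subset T$, and it permutes the walls because it fixes $\xi$. Let $z$ be the projection to $M_\R^\perp$ of a point of $K$. By local finiteness, for small $\varepsilon>0$ the point $w+\varepsilon z$ lies in $K$, and no wall meets the segment $[w,gw]+\varepsilon z$. Its other end is $g(w+\varepsilon z)$, so $gK=K$.
\end{proof}

\subsection{The degrees}

\begin{prop}\label{prop:degree}
If $\delta=5$ and $d=0$, the degree of $\Delta\dashrightarrow\cN_\Delta$ is
\[
\frac{|O(V_3)|}{2^s\,n_1!\,n_3!}.
\]
\end{prop}
\begin{proof}
If $s=1$, both spaces are points and the formula holds. Let $s\ge2$, so that $n_2\le4$. By Lemma \ref{lem:degree}, $H_K$ is generated by $-1$ and the isometries of $P$ that commute with $\tau$ and preserve $K$. Those fixing $\theta$ are the automorphisms of the Dynkin diagram of $R$ that commute with $\tau$ and preserve $P$. Hence $H_\theta=G_3\times G_2$, where
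\[
G_3=\{\pm1\}^s\rtimes(\mathfrak S_{n_1}\times\mathfrak S_{n_3})\subset O(V_3)
\]
and $G_2\subset U(V_2)$ comes from the summands $\sD_4$.

We first check that $H_K$ also acts on $V_2$ through $G_2$. If $n_2\le3$, then $G_2$ is the full monomial group of $V_2=\F_4^{n_2}$. The group $\Gamma_K$ permutes the summands of $N=T^\perp\cap P\simeq\sA_2(2)^{n_2}$, so it acts monomially on $V_2=\frac12N/N$. If $n_2=4$, then $s=2$, so $P/(\Z\theta\oplus R)$ is non-zero. It is a line, which we may take to be spanned by $a=(1,1,1,1)$, and $V_2=a^\perp/\F_4a$. The permutations act on $V_2$ through $GL_2(\F_2)$. With the scalars they generate a group of order $18=|U(V_2)|$, so $G_2=U(V_2)$.

Therefore $H_K=H_3\times G_2$, and we must show that $H_3=O(V_3)$. If $s=2$ and $n_1=1$, then $O(V_3)=G_3$. In all other cases $n_2\le3$, and Lemma \ref{lem:face} is available by \eqref{eq:n2}.

Let $s=2$ and $I=\{p\}$ with $p$ of type $A_3$. Then $G_3$ has index two in $O(V_3)$. The vector $w+v_p$ has square $-6$, so its reflection is an isometry of $P$ to which Lemma \ref{lem:face} applies. It exchanges the two coordinate axes of $V_3$, so $H_3=O(V_3)$.

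Let $s\ge3$. An isometry of $M$ congruent to the identity modulo $4$ extends to $P$ by the identity on $M^\perp$, since $P$ projects into $\frac14M$. The lattice $M(\frac13)$ is indefinite of rank at least three, and it is unimodular at $3$. Let $\Omega\subset SO(V_3)$ be the kernel of the spinor norm. By strong approximation for the spin group \cite[Theorem 7.12]{PR}, every element of $\Omega$ is induced by such an isometry coming from the spin group. It preserves $M^+$, as the real spin group is connected. So $\Omega\subset H_3$. Finally, $G_3$ contains reflections in vectors with both non-zero values of $Q$. The value $2$ is given by the sign change of $c_0$. The value $1$ is given by the sign change at a point of type $A_1$ or, if there is none, by the transposition of two points of type $A_3$. Thus $G_3$ surjects onto $O(V_3)/\Omega\simeq(\Z/2)^2$, and $H_3=O(V_3)$.
\end{proof}

The form $Q$ has discriminant $(-1)^{1+n_3}$, which for even $s$ decides whether it is split. The degree is $1$ if $n_1+2n_3\le1$. In the other cases, the orders of the finite orthogonal groups give the following values.
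\begin{center}
\small
\begin{tabular}{|c|c|c|c||c|c|c|c|}
\hline
$(n_1,n_3)$&$O(V_3)$&order&degree&$(n_1,n_3)$&$O(V_3)$&order&degree\\ \hline
$(5,0)$&$O_6^+(3)$&$24261120$&$3159$&$(2,1)$&$O_4^+(3)$&$1152$&$36$\\
$(4,0)$&$O_5(3)$&$103680$&$135$&$(1,1)$&$O_3(3)$&$48$&$6$\\
$(3,0)$&$O_4^-(3)$&$1440$&$15$&$(0,1)$&$O_2^-(3)$&$8$&$2$\\
$(2,0)$&$O_3(3)$&$48$&$3$&$(1,2)$&$O_4^-(3)$&$1440$&$45$\\
$(3,1)$&$O_5(3)$&$103680$&$540$&$(0,2)$&$O_3(3)$&$48$&$3$\\ \hline
\end{tabular}
\end{center}

\begin{proof}[Proof of Theorem \ref{thm:main}.ii)]
By Theorem \ref{thm:unique} and Proposition \ref{prop:degree}, the map fails to be birational exactly when $\delta=5$, $d=0$ and $n_1+2n_3\ge2$. By Proposition \ref{prop:plane}, the condition $d=0$ means that the cubics contain no plane. By \eqref{eq:n2} we must also have $n_2\le1+n_1+n_3$, which excludes $3A_2+A_3$. This leaves the thirteen configurations of the theorem, with the stated degrees. It remains to see that each of them occurs for exactly one stratum with $d=0$.

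\emph{Existence.} Let $R$ be the required root lattice, with an Eisenstein structure. Put $S=\bigoplus_{i=1}^s\sA_2(a_i)$, where $a_i\in\{\pm1,\pm2\}$, exactly one summand is positive definite, and exactly $n_2$ of the $a_i$ are even. We claim that $D_S\simeq D_R(-1)\oplus D_\Lambda$ equivariantly. The $2$-primary parts are hermitian spaces of dimension $n_2$ over $\F_4$, hence isometric. The $3$-primary parts are quadratic spaces of dimension $s$ over $\F_3$. Such a space is determined by its signature modulo $8$, and the signatures agree by Milgram's formula, since $R\oplus S$ and $\Lambda$ both have signature $(2,20)$.

Gluing $R$ and $S$ along $D_R$ gives an Eisenstein lattice, which is isometric to $\Lambda$ by Lemma \ref{lem:eis}. By construction $\Lambda$ projects onto $R^*$, so $R_\Q\cap\Lambda^*=R$. Hence $R_\Q$ contains no long root, and $\Z\theta\oplus R$ is primitive in $L$. By Theorem \ref{thm:ACT}, a very general point of $\B_S$ is the period of a cubic with the required singularities and $d=0$.

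\emph{Uniqueness.} Let $R,R'\subset\Lambda$ come from two such strata. Choose an isomorphism of Dynkin diagrams carrying $\tau$ to $\tau'$. By \eqref{eq:springer} we can correct it by an element of the Weyl group to a $\rho$-equivariant isometry $R\to R'$. By \eqref{eq:n2} it extends to an isometry $P\to P'$ fixing $\theta$. The induced isometry $D_S\to D_{S'}$ lifts to $S\to S'$ by Lemma \ref{lem:eis}. These glue to an element of $\Gamma$ sending $R$ to $R'$, so the two strata coincide.
\end{proof}

\appendix

\section{Eisenstein lattices}

The following lemma is a standard application of strong approximation. See \cite{BH} for the general theory of such lifting problems.

\begin{lemma}\label{lem:eis}
Let $S$ and $S'$ be indefinite Eisenstein lattices of the same signature. Suppose that $D_S$ is annihilated by $2(1-\rho)$ and has order divisible by $3$. Then every equivariant isometry $D_S\to D_{S'}$ is induced by an equivariant isometry $S\to S'$.
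\end{lemma}
\begin{proof}
Write the bilinear forms as traces of hermitian forms over $\Q(\zeta)$. By \cite{Jac}, for each prime $\ell$ the lattice $S_\ell=S\otimes\Z_\ell$ is an orthogonal sum of two parts. The first has unimodular trace form and is determined by its rank. The second is zero for $\ell\ge5$, is diagonal with entries $2$ for $\ell=2$, and is diagonal with entries $\pm1$ for $\ell=3$. The same holds for $S'$. An orthogonal basis of the discriminant lifts to such a diagonal basis, by the Gram--Schmidt process and the surjectivity of the norm on principal units. So the given isometry is induced by local isometries $\phi_\ell\colon S_\ell\to S'_\ell$.

By the Hasse principle we may identify the hermitian spaces $S_\Q$ and $S'_\Q$. Then $(\det\phi_\ell)$ is a finite id\`ele of norm one. Since $\Z[\zeta]$ is principal, Hilbert's Theorem 90 writes it as a global element of norm one times a unit id\`ele. Moreover the six units of $\Z[\zeta]$ map onto $\F_4^\times\times\F_3^\times$. After changing the identification, we may therefore assume that each $\det\phi_\ell$ is a unit, congruent to $1$ modulo $2$ for $\ell=2$ and modulo $1-\zeta$ for $\ell=3$.

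Each $S_\ell$ has an orthogonal summand of hermitian rank one; for $\ell=3$ this follows from the hypothesis on $|D_S|$. Multiplying this summand by $(\det\phi_\ell)^{-1}$ does not affect the discriminant, so we can assume that $\det\phi_\ell=1$ for all $\ell$. The group $SU(S_\Q)$ is simply connected and non-compact at infinity. Strong approximation \cite[Theorem 7.12]{PR} gives $g\in SU(S_\Q)$ such that each $g^{-1}\phi_\ell$ preserves $S_\ell$ and acts trivially on its discriminant. This $g$ is the required isometry.
\end{proof}

\section{An inequality for root systems}\label{app:roots}

We number the simple roots as in \cite{Bou}. The selected roots $r,r'$ of Section \ref{sec:deg} have the following coefficients $m,m'$ in the basis of simple roots:
\begin{align*}
\sE_6:&\quad m=(1,2,2,3,2,1),& m'&=(1,0,1,1,1,1),\\
\sE_8:&\quad m=(2,3,4,6,5,4,3,2),& m'&=(2,2,3,4,3,2,1,0).
\end{align*}
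The inverse Cartan matrices $B=(\la\varpi_i,\varpi_j\ra)$, whose rows express the fundamental weights in the same basis, are
\[
\frac13\left(\begin{smallmatrix}
4&3&5&6&4&2\\3&6&6&9&6&3\\5&6&10&12&8&4\\6&9&12&18&12&6\\4&6&8&12&10&5\\2&3&4&6&5&4
\end{smallmatrix}\right)
\qquad\text{and}\qquad
\left(\begin{smallmatrix}
4&5&7&10&8&6&4&2\\5&8&10&15&12&9&6&3\\7&10&14&20&16&12&8&4\\10&15&20&30&24&18&12&6\\
8&12&16&24&20&15&10&5\\6&9&12&18&15&12&8&4\\4&6&8&12&10&8&6&3\\2&3&4&6&5&4&3&2
\end{smallmatrix}\right).
\]
So $r+r'$ is the dominant vector $\varpi_1+\varpi_6$ for $\sE_6$, and $\varpi_1$ for $\sE_8$. The minuscule weights of $\sE_6$ are $\varpi_1$ and $\varpi_6$, and those of $\sA_2$ have coefficients $(\frac23,\frac13)$ and $(\frac13,\frac23)$. This gives \eqref{eq:minuscule}.

\begin{lemma}\label{lem:norm}
If $y\in R_\R$ is dominant and $\tau$-invariant, then $|y|^2\le\frac23\sum_{j=1}^\delta\la y,r_j\ra^2$.
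\end{lemma}
\begin{proof}
We may assume that $R$ is irreducible. For $\sA_2$ and $\sD_4$, the invariant lattice is a copy of $\sA_2$ containing the highest root $r$. Among its six roots, $r$ has the largest product with $y$. So the angle between $y$ and $r$ is at most $\pi/6$, and $\la y,r\ra^2\ge\frac32|y|^2$.

For $\sE_6$ and $\sE_8$, the data above satisfy $B_{ij}\le\frac23(m_im_j+m_i'm_j')$ for all $i,j$. Write $y=\sum a_i\varpi_i$ with $a_i\ge0$, multiply by $a_ia_j$ and sum.
\end{proof}

\begin{thebibliography}{KLSV18}

\bibitem[ACT11]{ACT} D.~Allcock, J.~A.~Carlson and D.~Toledo, \emph{The moduli space of cubic threefolds as a ball quotient}, Mem. Amer. Math. Soc. 209 (2011), no.~985.

\bibitem[All03]{All} D.~Allcock, \emph{The moduli space of cubic threefolds}, J. Algebraic Geom. 12 (2003), 201--223.

\bibitem[BCL23]{BCL} S.~Boissi\`ere, P.~Comparin and L.~Li Bassi, \emph{The Fano variety of lines on singular cyclic cubic fourfolds}, arXiv:2312.15317.

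\bibitem[BCS19]{BCS} S.~Boissi\`ere, C.~Camere and A.~Sarti, \emph{Cubic threefolds and hyperk\"ahler manifolds uniformized by the 10-dimensional complex ball}, Math. Ann. 373 (2019), 1429--1455.

\bibitem[BD85]{BD} A.~Beauville and R.~Donagi, \emph{La vari\'et\'e des droites d'une hypersurface cubique de dimension 4}, C. R. Acad. Sci. Paris S\'er. I Math. 301 (1985), 703--706.

\bibitem[Bea83]{Bea} A.~Beauville, \emph{Some remarks on K\"ahler manifolds with $c_1=0$}, in: Classification of algebraic and analytic manifolds, Progr. Math. 39, Birkh\"auser, 1983, 1--26.

\bibitem[BH23]{BH} S.~Brandhorst and T.~Hofmann, \emph{Finite subgroups of automorphisms of K3 surfaces}, Forum Math. Sigma 11 (2023).

\bibitem[BHS22]{BHS} S.~Boissi\`ere, T.~Heckel and A.~Sarti, \emph{The Fano variety of lines of a cuspidal cyclic cubic fourfold}, arXiv:2209.11022.

\bibitem[Bou68]{Bou} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV--VI}, Hermann, 1968.

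\bibitem[Cam18]{Cam} C.~Camere, \emph{Some remarks on moduli spaces of lattice polarized holomorphic symplectic manifolds}, Commun. Contemp. Math. 20 (2018), 1750044.

\bibitem[HT09]{HT} B.~Hassett and Y.~Tschinkel, \emph{Moving and ample cones of holomorphic symplectic fourfolds}, Geom. Funct. Anal. 19 (2009), 1065--1080.

\bibitem[Huy99]{Huy} D.~Huybrechts, \emph{Compact hyper-K\"ahler manifolds: basic results}, Invent. Math. 135 (1999), 63--113.

\bibitem[Jac62]{Jac} R.~Jacobowitz, \emph{Hermitian forms over local fields}, Amer. J. Math. 84 (1962), 441--465.

\bibitem[KLSV18]{KLSV} J.~Koll\'ar, R.~Laza, G.~Sacc\`a and C.~Voisin, \emph{Remarks on degenerations of hyper-K\"ahler manifolds}, Ann. Inst. Fourier 68 (2018), 2837--2882.

\bibitem[LB23]{LB} L.~Li Bassi, \emph{GIT stable cubic threefolds and certain fourfolds of $K3^{[2]}$-type}, arXiv:2301.11149.

\bibitem[Leh18]{Leh} C.~Lehn, \emph{Twisted cubics on singular cubic fourfolds---on Starr's fibration}, Math. Z. 290 (2018), 379--388.

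\bibitem[Loo23]{Loo} E.~Looijenga, \emph{Cubic threefolds moduli and the Monster group}, arXiv:2310.20124.

\bibitem[LS07]{LS} E.~Looijenga and R.~Swierstra, \emph{The period map for cubic threefolds}, Compos. Math. 143 (2007), 1037--1049.

\bibitem[Mar10]{Mar10} E.~Markman, \emph{Modular Galois covers associated to symplectic resolutions of singularities}, J. Reine Angew. Math. 644 (2010), 189--220.

\bibitem[Mar11]{Mar11} E.~Markman, \emph{A survey of Torelli and monodromy results for holomorphic-symplectic varieties}, in: Complex and differential geometry, Springer Proc. Math. 8, 2011, 257--322.

\bibitem[Mon15]{Mon} G.~Mongardi, \emph{A note on the K\"ahler and Mori cones of hyperk\"ahler manifolds}, Asian J. Math. 19 (2015), 583--591.

\bibitem[MOT15]{MOT} S.~Ma, H.~Ohashi and S.~Taki, \emph{Rationality of the moduli spaces of Eisenstein K3 surfaces}, Trans. Amer. Math. Soc. 367 (2015), 8643--8679.

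\bibitem[Nik80]{Nik} V.~V.~Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR-Izv. 14 (1980), 103--167.

\bibitem[PR94]{PR} V.~Platonov and A.~Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

\bibitem[Spr74]{Spr} T.~A.~Springer, \emph{Regular elements of finite reflection groups}, Invent. Math. 25 (1974), 159--198.

\bibitem[Vik23]{Vik} S.~Viktorova, \emph{On the classification of singular cubic threefolds}, arXiv:2304.10452.

\bibitem[Wal99]{Wal} C.~T.~C.~Wall, \emph{Sextic curves and quartic surfaces with higher singularities}, preprint, 1999.

\bibitem[WW03]{WW} J.~Wierzba and J.~A.~Wi\'sniewski, \emph{Small contractions of symplectic 4-folds}, Duke Math. J. 120 (2003), 65--95.

\end{thebibliography}
\end{document}
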